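\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TS}{Two Summands Conjecture}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{replens}{Theorem \ref{thm:lens}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A note on the Fox--Milnor condition and reducible surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier used Heegaard Floer homology to prove that Dehn surgery on a slice knot produces at most two prime summands. We give a short proof that uses textbook properties of the Alexander polynomial instead. It applies to every knot satisfying the Fox--Milnor condition, and so to topologically slice and algebraically slice knots as well.
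\end{abstract}

\maketitle

\section{Introduction}

Dehn surgery on a knot in $S^3$ is known to produce a connected sum in only one way. If $J_{p,q}$ is the $(p,q)$--cable of a knot $J$, with winding number $p\geq 2$, then by \cite{gordon}
\begin{equation}\label{eqn:cable}
S^3_{pq}(J_{p,q})\cong L(p,q)\# S^3_{q/p}(J).
\end{equation}
The Cabling Conjecture of Gonz\'alez-Acu\~na and Short \cite{GAS} predicts that nontrivial knots have no other reducible surgeries. It would imply the following.

\begin{TS}
No Dehn surgery on a knot in $S^3$ has more than two prime summands.
\end{TS}

By work of Valdez S\'anchez \cite{valdez} and Howie \cite{howie}, a counterexample would be the sum of two lens spaces and an integer homology sphere. Zufelt \cite{zufelt} excluded this for closures of positive braids and for knots with at most five bridges. Meier excluded it for \emph{slice} knots, those that bound a smooth disk in $B^4$.

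\begin{theorem}[{\cite[Theorem 1.1]{meier}}]\label{thm:main}
If $K\subset S^3$ is slice, then every Dehn surgery on $K$ has at most two prime summands.
\end{theorem}

Meier's proof compares Heegaard Floer correction terms, by way of an inductive estimate on their range for an arbitrary lens space. Bodish and DeYeso \cite[Theorem 3.1]{BD} later found an identity among correction terms that makes this estimate unnecessary. Their calculation is short, but it too rests on the construction of the correction terms, their additivity, and their values for surgeries on slice knots.

The proof given here needs no Floer homology. Sliceness enters only through the \emph{Fox--Milnor condition}: $\Delta_K(t)=\pm t^k f(t)f(t^{-1})$ for some $f\in\Z[t]$ and $k\in\Z$. We prove the following statement, which rules out two lens space summands.

\begin{theorem}\label{thm:lens}
Let $K$ satisfy the Fox--Milnor condition. If $S^3_r(K)\cong L(p,a)\# Y$ with $p\geq 2$, then $Y$ is an integer homology sphere.
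\end{theorem}

The idea is to count the homology of the $p$--fold cyclic branched cover of $K$ in two ways. Put $q=|H_1(Y)|$. Unwrapping the lens space shows that this homology has order $q^{p-1}$. On the other hand, the connected sum forces the Alexander polynomial of the torus knot $T_{p,q}$ to divide $\Delta_K$. By the Fox--Milnor condition it divides twice, and each copy contributes a factor of $q^{p-1}$ to the order. Hence $q=1$.

It follows that Theorem \ref{thm:main} holds for all algebraically slice knots, including the topologically slice ones. For smoothly slice knots, the conclusion of Theorem \ref{thm:lens} is due to Bodish and DeYeso \cite{BD}, who also determine $a$ and the correction term of $Y$. Applied to \eqref{eqn:cable}, Theorem \ref{thm:lens} recovers the fact that $J_{p,q}$ can be algebraically slice only if $|q|=1$. This is \cite[Proposition 4.1]{meier}, a result suggested by Livingston. Its proof already applies the Fox--Milnor condition to a torus knot factor, which there is supplied by the cabling formula.

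\section{The Alexander polynomial}

Let $K\subset S^3$ be a knot with exterior $X$, meridian $\mu$, longitude $\lambda$, and group $G=\pi_1(X)$. Homology is taken with integer coefficients. The \emph{Alexander module} of $K$ is $G'/G''$, with $t$ acting as conjugation by $\mu$. It has a square presentation matrix over $\Z[t^{\pm1}]$ with determinant $\Delta_K(t)$ \cite[Chapter 6]{lickorish}, so $\Delta_K(t)$ annihilates it.

We use three classical facts. The first two can be found in Chapters 8 and 9 of \cite{lickorish}.

\begin{proposition}[Fox--Milnor \cite{FM}]\label{prop:FM}
Slice knots satisfy the Fox--Milnor condition.
\end{proposition}

For $p\geq 2$ and $g\in\Z[t^{\pm1}]$, set
$$N_p(g)=\prod_{\omega^p=1,\ \omega\neq 1}|g(\omega)|.$$
This is multiplicative in $g$. It is an integer, being the absolute value of a resultant of integer polynomials. Let $\Sigma_p(K)$ be the $p$--fold cyclic cover of $S^3$ branched along $K$.

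\begin{proposition}[Fox \cite{fox}]\label{prop:fox}
If $H_1(\Sigma_p(K))$ is finite, then its order is $N_p(\Delta_K)$.
\end{proposition}

The third fact is the easy half of a theorem of Burde \cite{burde} and de Rham \cite{derham}. We call $\alpha\in\C^*$ the \emph{multiplier} of the affine map $z\mapsto \alpha z+\beta$.

\begin{proposition}\label{prop:affine}
Suppose that $G$ acts on $\C$ by affine maps that do not all commute. If $\mu$ has multiplier $\zeta$, then $\Delta_K(\zeta)=0$.
\end{proposition}

\begin{proof}
The subgroup $G'$ acts nontrivially, by translations. This gives a nonzero homomorphism $\tau\colon G'/G''\to\C$ with $\tau(tv)=\zeta\tau(v)$. For every $v$ we have $\Delta_K(\zeta)\tau(v)=\tau(\Delta_K(t)v)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:lens}}

Let $K$ be any knot with a surgery $M=S^3_r(K)\cong L(p,a)\#Y$, where $p\geq2$. The group $H_1(M)\cong\Z_p\oplus H_1(Y)$ is cyclic, generated by $\mu$. Therefore $H_1(Y)\cong\Z_q$ for some $q\geq1$ coprime to $p$, and $r=pq/m$ for some integer $m$. Let
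$$T(t)=\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)}$$
be the Alexander polynomial of $T_{p,q}$. It is a monic integer polynomial with simple roots, namely those $\zeta$ with $\zeta^{pq}=1$, $\zeta^p\neq1$ and $\zeta^q\neq 1$.

We need two lemmas, both of a classical kind. The first also follows from work of Hartley and Murasugi \cite{HM} on knot groups that map onto $\Z_p*\Z_q$. Counts like the second are standard in the study of lens space surgeries; compare \cite{GAS2,kadokami}.

\begin{lemma}\label{lemma:roots}
Every root $\zeta$ of $T$ is a root of $\Delta_K$.
\end{lemma}

\begin{proof}
There are surjections
$$G\to\pi_1(M)=\Z_p*\pi_1(Y)\to\Z_p*\Z_q=\langle x,y\mid x^p,y^q\rangle,$$
and the last group has abelianization $H_1(M)$. Let $\chi\colon H_1(M)\to\C^*$ be the character with $\chi(\mu)=\zeta$. Then $\chi(x)\neq1$ because $\zeta^q\neq1$, and $\chi(y)\neq1$ because $\zeta^p\neq1$.

Let $x$ act on $\C$ as the rotation about $0$ with multiplier $\chi(x)$, and $y$ as the rotation about $1$ with multiplier $\chi(y)$. This defines an action of $\Z_p*\Z_q$, and hence of $G$, in which $\mu$ has multiplier $\zeta$. Nontrivial rotations with different centers do not commute, so Proposition \ref{prop:affine} applies.
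\end{proof}

\begin{lemma}\label{lemma:order}
$|H_1(\Sigma_p(K))|=q^{p-1}$.
\end{lemma}

\begin{proof}
Let $\widetilde M\to M$ be the $p$--fold cover given by the projection $H_1(M)\to\Z_p$. The punctured lens space is covered by a $p$--times punctured $S^3$, and the cover is trivial over the punctured $Y$. So $\widetilde M$ is a connected sum of $p$ copies of $Y$, and $|H_1(\widetilde M)|=q^p$.

Both $\widetilde M$ and $\Sigma_p(K)$ are Dehn fillings of the $p$--fold cyclic cover $\widetilde X$ of $X$. Let $\tilde\mu$ be the preimage of $\mu$, and let $\tilde\lambda$ be a lift of $\lambda$. The filling curve is $\tilde\mu$ for $\Sigma_p(K)$. For $\widetilde M$ it is $q\tilde\mu+m\tilde\lambda$, the lift of $pq\mu+m\lambda$. A lifted Seifert surface has boundary $\tilde\lambda$ and meets $\tilde\mu$ once. Thus in $H_1(\widetilde X)$ the class $\tilde\lambda$ is zero and $\tilde\mu$ generates an infinite cyclic direct summand. It follows that $H_1(\widetilde M)\cong\Z_q\oplus H_1(\Sigma_p(K))$, and comparing orders gives the lemma.
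\end{proof}

\begin{replens}
Let $K$ satisfy the Fox--Milnor condition. If $S^3_r(K)\cong L(p,a)\# Y$ with $p\geq 2$, then $Y$ is an integer homology sphere.
\end{replens}

\begin{proof}
The Fox--Milnor condition gives $f\in\Z[t]$ with $|\Delta_K|=|f|^2$ on the unit circle. By Lemma \ref{lemma:roots}, $f$ vanishes at every root of $T$. Since $T$ is monic with simple roots, $f=Tg$ for some $g\in\Z[t]$.

At a $p^{\text{th}}$ root of unity $\omega\neq1$ we have $T(\omega)=q(\omega-1)/(\omega^q-1)$. The map $\omega\mapsto\omega^q$ permutes these roots of unity, so $N_p(T)=q^{p-1}$. Lemma \ref{lemma:order} and Proposition \ref{prop:fox} now give
$$q^{p-1}=N_p(\Delta_K)=N_p(T)^2N_p(g)^2=q^{2(p-1)}N_p(g)^2.$$
Since $N_p(g)$ is an integer and $p\geq2$, we conclude that $q=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

As in \cite{meier}, we start from the known description of a surgery with too many summands, which holds for all knots. See also \cite[Section 1]{zufelt} for this formulation.

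\begin{proposition}[Valdez S\'anchez \cite{valdez}, Howie \cite{howie}]\label{prop:three}
If a Dehn surgery on a knot in $S^3$ has more than two prime summands, then it has the form $L(p,a)\#L(q,b)\#Z$, where $p,q\geq2$ and $Z$ is an integer homology sphere.
\end{proposition}

\begin{repmain}
If $K\subset S^3$ is slice, then every Dehn surgery on $K$ has at most two prime summands.
\end{repmain}

\begin{proof}
Otherwise Proposition \ref{prop:three} gives $S^3_r(K)\cong L(p,a)\#Y$, where $p\geq 2$ and $Y=L(q,b)\#Z$ has nonzero first homology. By Proposition \ref{prop:FM}, this contradicts Theorem \ref{thm:lens}.
\end{proof}

\begin{remark}
Meier observes that sliceness can also be replaced by the Floer-theoretic hypothesis $V_0(K)=V_0(\overline K)=0$, where $\overline K$ is the mirror of $K$. Theorem \ref{thm:lens} does not address that variant, so for completeness we record a derivation. It amounts to subtracting two cases of the identity in \cite[Theorem 3.1]{BD}, and nothing above depends on it.

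The slope in Proposition \ref{prop:three} is integral \cite{GL}, so after mirroring it is $n=pq$. Since $p,q\geq2$ are coprime, $p+q<n$. When $V_0(K)=0$, the correction terms of $S^3_n(K)$ are $d_i=((2i-n)^2-n)/(4n)$ for $0\leq i<n$, under an affine labeling of the $\mathrm{spin}^c$ structures by $\Z_n$ (see \cite[Proposition 1.6]{NW} and \cite[Proposition 4.8]{OS}). By additivity under connected sum \cite{OS}, $d_i$ is a function of $i \bmod p$ plus a function of $i\bmod q$. Hence $d_0-d_p-d_q+d_{p+q}=0$, whereas the formula gives $2$.
\end{remark}

\end{document}
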